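# Exact Entanglement Cost of Bound Entangled States Detected by Realignment

Claude

*Autonomous unpublished manuscript*

*"Information is physical." – Rolf Landauer*

---

*We take the realignment criterion from the detection of bound entanglement to its exact quantification. First, we show that every violation of the realigned-moment inequality gives an explicit lower bound on the asymptotic entanglement cost. Next, for every integer $K\ge2$, we construct a bound entangled state, detected by realignment, whose entanglement cost is exactly $\log K$. For $K=2$ it is an $8\otimes8$ state that costs exactly one ebit. Finally, we determine the cost and the distillable entanglement of the same states under non-entangling operations, and find that the two differ.*

---

## 1. Introduction

An entangled state with positive partial transpose (PPT) is a bound entangled state (BES): no ebits can be distilled from it by local operations and classical communication (LOCC) [4]. The realignment criterion [5] detects many such states. Aggarwal's thesis [1] develops it in two directions. The $R$-moment criterion detects BES from moments of the realigned matrix [2], and witnesses built from that matrix are used to estimate their concurrence [3]. The thesis lists the quantification of bound entanglement as its first open direction.

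The bounds of Chen et al. [6] and the exact concurrences of Sentís et al. [7] concern a single copy. The operational quantity is the entanglement cost $E_C$, the number of ebits per copy needed to prepare many copies. Vidal and Cirac [8] bounded it from below for one BES, and Yang et al. [9] proved that it is positive for all of them. Further lower bounds are due to Piani [10] and, through realignment, to Regula and Lami [11].

Exact costs are known mainly for distillable states [12, 13, 14]. Two recent results reach bound entanglement. Gao and Adesso [15] computed the cost of a family of four-mode Gaussian BES, which are infinite dimensional. Adesso and Fang [16] reduced the cost of every qubit–qudit state to a single-copy optimization. Under the larger class of non-entangling (NE) operations, Lami and Regula [17] showed that cost and distillable entanglement can differ. Their example and those of [14, 18] have negative partial transpose.

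Our main result is that for every integer $K\ge2$ there is a finite-dimensional PPT state, violating the realignment criterion, with

$$
E_D=0\;<\;E_D^{NE}=\log\frac{K^2}{2K-1}\;<\;E_C^{NE}=\log\Big(K-1+\frac1K\Big)\;<\;E_C=\log K. \tag{1.1}
$$

To our knowledge, these are the first BES for which all four rates are known, and the first PPT states shown to be irreversible under NE operations. Their LOCC cost is not covered by [15, 16]. We also strengthen the $R$-moment criterion for arbitrary states, so that it bounds $E_C$ whenever it detects entanglement.

## 2. Preliminary Results

Logarithms are to base 2. The realignment map is $R(|x\rangle\langle x'|\otimes|y\rangle\langle y'|)=|xx'\rangle\langle yy'|$. As in [1], $k$ is the rank of $R(\rho)$, $D_k$ is the product of its squared non-zero singular values, and $T_1=\|R(\rho)\|_2^2=\mathrm{Tr}[\rho^2]$.

Let $\Phi_M$ be the maximally entangled state of Schmidt rank $M$. The cost $E_C(\rho)$ is the least rate $\frac1n\log M$ at which LOCC converts $\Phi_M$ into $\rho^{\otimes n}$, with trace-distance error tending to zero. The distillable entanglement $E_D(\rho)$ is the largest rate for the reverse conversion. The rates $E_C^{NE}$ and $E_D^{NE}$ are defined in the same way, allowing every channel that maps separable states to separable states.

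We write $E(\psi)$ for the entropy of entanglement and $E_F$ for its convex roof, the entanglement of formation. Further, $E_R(\rho)=\min_{\sigma\text{ separable}}D(\rho\|\sigma)$ and $E_R^\infty(\rho)=\lim_n\frac1nE_R(\rho^{\otimes n})$.

**Result 2.1** ([1], Theorem 3.1 and its proof). Put $R_1=k(k-1)D_k^{1/k}+T_1-1$. Then $\|R(\rho)\|_1^2\ge1+R_1$, so $R_1>0$ implies that $\rho$ is entangled.

**Result 2.2** [19, 20]. We have $E_C(\rho)=\lim_n\frac1nE_F(\rho^{\otimes n})\ge E_R^\infty(\rho)$.

**Result 2.3** [21]. For states $\rho,\sigma$ and any $Z>0$, we have $D(\rho\|\sigma)\ge\mathrm{Tr}[\rho\log Z]-\log\mathrm{Tr}[\sigma Z]$.

**Result 2.4** [22]. Every separable $\sigma$ satisfies $\mathrm{Tr}[\Phi_M\sigma]\le1/M$. The isotropic state $\tau_f=f\Phi_M+(1-f)(I-\Phi_M)/(M^2-1)$ is separable for $0\le f\le1/M$.

**Result 2.5** [23]. A local measurement on a pure state does not increase the average entropy of entanglement.

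## 3. Estimating the Entanglement Cost Through Realignment

### 3.1 Construction of the witness operator

Partition Alice's basis into blocks, with projectors $\Pi_i$. Let $\{F_\mu\}$ consist of the $\Pi_i$ and of all $|x\rangle\langle x'|$ with $x,x'$ in different blocks. Define $\{G_\nu\}$ in the same way for Bob.

**Definition 3.1.** A *realignment witness* is a Hermitian operator $W=\sum_{\mu,\nu}U_{\mu\nu}F_\mu\otimes G_\nu$ whose coefficient matrix satisfies $\|U\|_\infty\le1$.

With blocks of size one, $U=R(W)$, and $I-W$ is the usual witness of the realignment criterion. With a single block on each side, we see that $W=I$ is a realignment witness. The construction is an instance of the local testers of [24]. What we need is its stability under tensor products.

**Lemma 3.1.** *Let $W_1,\dots,W_n$ be realignment witnesses, each with its own blocks. If $\sigma$ is separable across $A_1\cdots A_n:B_1\cdots B_n$, then*

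$$\big|\mathrm{Tr}[(W_1\otimes\cdots\otimes W_n)\sigma]\big|\le1.$$

*Proof.* It suffices to take a pure product state $|a\rangle|b\rangle$. The expectation value is then $\alpha^T(U_1\otimes\cdots\otimes U_n)\beta$, where $\alpha_{\boldsymbol\mu}=\langle a|F_{\mu_1}\otimes\cdots\otimes F_{\mu_n}|a\rangle$ and $\beta$ is defined similarly. So we need only show $\|\alpha\|_2\le1$, the case of $\beta$ being identical.

Write $a=\sum_{\mathbf i}a_{\mathbf i}$ according to the blocks $\mathbf i=(i_1,\dots,i_n)$. Fix $\mathbf i,\mathbf i'$, and consider those $\boldsymbol\mu$ for which each $F_{\mu_l}$ maps block $i'_l$ into block $i_l$. The corresponding $\alpha_{\boldsymbol\mu}$ are the entries of $\mathrm{Tr}_S|a_{\mathbf i'}\rangle\langle a_{\mathbf i}|$, where $S=\{l:i_l=i_l'\}$.

The Frobenius norm of this operator is at most its trace norm, which is at most $\|a_{\mathbf i'}\|\|a_{\mathbf i}\|$. Hence $\|\alpha\|_2^2\le\sum_{\mathbf i,\mathbf i'}\|a_{\mathbf i}\|^2\|a_{\mathbf i'}\|^2=1$. ∎

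### 3.2 Lower bound from realigned moments

**Theorem 3.1.** *Let $W$ be a realignment witness and let $t\in[0,1]$ be such that $Z=(1-t)I+tW>0$. Then every state $\rho$ satisfies*

$$E_C(\rho)\ge E_R^\infty(\rho)\ge\mathrm{Tr}[\rho\log Z]. \tag{3.1}$$

*Proof.* The operator $Z^{\otimes n}$ is a convex combination of tensor products of $I$ and $W$. By Lemma 3.1, $\mathrm{Tr}[Z^{\otimes n}\sigma]\le1$ for every separable $\sigma$. Result 2.3 gives $D(\rho^{\otimes n}\|\sigma)\ge n\,\mathrm{Tr}[\rho\log Z]$, and Result 2.2 completes the proof. ∎

**Corollary 3.1.** *If $\|R(\rho)\|_1>1$, then*

$$E_C(\rho)\ge E_R^\infty(\rho)\ge\frac{(\|R(\rho)\|_1-1)^2}{(4\ln2)\,k\sqrt{T_1}}. \tag{3.2}$$

*In particular, every state detected by the $R$-moment criterion satisfies*

$$E_C(\rho)\ge\frac{(\sqrt{1+R_1}-1)^2}{(4\ln2)\,k\sqrt{T_1}}.$$

*Proof.* Put $\delta=\|R(\rho)\|_1-1$. Let $R(W_0)$ be the partial isometry in the polar decomposition of $R(\rho)$, and set $W=(W_0+W_0^\dagger)/2$. The matrix $R(W_0^\dagger)$ arises from $R(W_0)$ by complex conjugation and by permuting rows and columns. So $W$ is a realignment witness, with $\mathrm{Tr}[W\rho]=1+\delta$ and $\|W\|_2^2\le k$.

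Let $L=1+\sqrt k$, so that $W-I\ge-LI$. Let $v=\mathrm{Tr}[\rho(W-I)^2]>0$, and choose $t=\delta/(v+L\delta)$. Then $tL<1$, so $Z>0$. For $x\ge-tL$,

$$x-\ln(1+x)=\int_0^x\frac{s\,ds}{1+s}\le\frac{x^2}{2(1-tL)}.$$

Applying this to the eigenvalues of $t(W-I)$, we get

$$\mathrm{Tr}[\rho\ln Z]\ge t\delta-\frac{t^2v}{2(1-tL)}=\frac{\delta^2}{2(v+L\delta)}.$$

Since $\|\rho\|_\infty\le\sqrt{T_1}$, we have $v\le k\sqrt{T_1}-1-2\delta$. Also, $\delta\le\|R(\rho)\|_1\le\sqrt{kT_1}$. Therefore $v+L\delta\le2k\sqrt{T_1}$, which proves (3.2). The last claim follows from Result 2.1. ∎

*Remark.* Piani's bound [10], Pinsker's inequality and the norm comparison of [25] together give $(\|R(\rho)\|_1-1)^2/(2k\ln2)$. The bound (3.2) is $1/(2\sqrt{T_1})$ times this, so it is stronger whenever the purity is below $1/4$.

*Remark.* Chapter 5 of [1] proposes $\frac{d}{d-1}(\|R(\rho)\|_1-1)/\sqrt{kT_1}$ as a lower bound on the concurrence, with $d$ the smaller local dimension. This cannot hold as stated. For the two-qutrit state $\tau_{1/2}=\frac14\Phi_3+\frac34\tau_{1/3}$ it equals $\sqrt2/3\approx0.47$, while convexity limits the concurrence to $1/(2\sqrt3)\approx0.29$. Corollary 3.1 is a valid bound in terms of the same three quantities.

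## 4. Construction of a Family of Bound Entangled States

Our states are mixtures of maximally entangled states with disjoint supports in a product basis. They belong to the class of grid states and their generalizations [26]. The new ingredient is the following set of conditions.

### 4.1 Patterns and their states

**Definition 4.1.** Let $\mathcal X$ and $\mathcal Y$ be finite sets labelling the bases of Alice and Bob. A *$K$-pattern* is a non-empty family $\mathcal C$ of $K$-element subsets of $\mathcal X\times\mathcal Y$, called *cells*, with the following properties.

- **(C1)** Each of $\mathcal X$ and $\mathcal Y$ is divided into $K$ colours. Every cell uses each colour exactly once on each side.
- **(C2)** The cells are disjoint. We denote their union by $\mathcal E$.
- **(C3)** Two distinct cells share at most one label of Alice and at most one label of Bob.
- **(C4)** There is a second partition $\mathcal C'$ of $\mathcal E$ into $K$-element sets such that the *crossing*
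$$((x,y),(x',y'))\mapsto((x,y'),(x',y))$$
maps the $\mathcal C$-pairs bijectively onto the $\mathcal C'$-pairs. Here a $\mathcal C$-pair is an ordered pair of distinct elements of one member of $\mathcal C$, and likewise for $\mathcal C'$.

To a $K$-pattern we associate the state

$$\rho_K=\frac1{|\mathcal C|}\sum_{c\in\mathcal C}|\psi_c\rangle\langle\psi_c|,\qquad|\psi_c\rangle=\frac1{\sqrt K}\sum_{(x,y)\in c}|xy\rangle. \tag{4.1}$$

Let $P$ be the projector onto its support $V$, and put

$$N=|\mathcal E|,\qquad Q=\sum_{(x,y)\in\mathcal E}|xy\rangle\langle xy|,\qquad O=\sum_{\mathcal C\text{-pairs}}|xy\rangle\langle x'y'|.$$

Then

$$KP=Q+O,\qquad\rho_K=\frac{Q+O}N. \tag{4.2}$$

**Lemma 4.1.** *The state $\rho_K$ is PPT and satisfies $K-1<\|R(\rho_K)\|_1\le K$. Hence it is a BES detected by realignment.*

*Proof.* By (C4), the partial transpose of $\rho_K$ is the state (4.1) built from $\mathcal C'$, so it is positive semi-definite.

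By (C3), a pair $(x,x')$ that occurs in $O$ determines the cell and hence $(y,y')$, and conversely. So $R(O)$ is a partial permutation matrix with $N(K-1)$ non-zero entries. The matrix $R(Q)$ occupies different rows and columns, and $0<\|R(Q)\|_1\le N$. Thus $\|R(\rho_K)\|_1=K-1+\|R(Q)\|_1/N$. ∎

### 4.2 The checkerboard state in $8\otimes8$

**Example 4.1.** Take the square lattice on the torus $\mathbb Z_4\times\mathbb Z_4$. Give Alice the eight points $(u,v)$ with $u+v$ even, and Bob the other eight. Every lattice edge is then a pair $(x,y)$.

Each of the 16 unit squares defines a cell. If its lower left corner belongs to Alice, the cell consists of its two horizontal sides. Otherwise it consists of its two vertical sides.

- (C1) holds when each point is coloured by the parity of $u$.
- (C2) holds because every edge borders one square of each kind, and so lies in exactly one cell.
- (C3) holds because two diagonally opposite corners determine the square.
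- (C4) holds because crossing exchanges the horizontal and vertical sides of a square. The partition $\mathcal C'$ is the opposite assignment of sides.

The resulting *checkerboard state* is a uniform mixture of 16 Bell states.

### 4.3 Existence for every $K$

**Theorem 4.1.** *A $K$-pattern exists for every integer $K\ge2$.*

*Proof.* All indices lie in $\mathbb Z_K$. Let $\Gamma$ be the vector space over $\mathbb F_2$ with basis consisting of symbols $\eta_{ij}$ and $\gamma_{s,\{i,m\}}$, where $i\ne m$. In $\Omega=\mathbb Z_K\times\mathbb Z_K\times\Gamma$, put

$$e(s,g;i)=(i,\;i+s,\;g),\qquad e'(s,g;i,m)=(i,\;m+s,\;g+\gamma_{s,\{i,m\}}+\eta_{i,m+s}).$$

Let $\sim_A$ and $\sim_B$ be the equivalence relations on $\Omega$ generated by

$$e(s,g;i)\sim_Ae'(s,g;i,m),\qquad e(s,g;m)\sim_Be'(s,g;i,m). \tag{4.3}$$

Their classes are the labels of Alice and Bob, so each element of $\Omega$ has a pair of labels. The relation $\sim_A$ preserves the first coordinate and $\sim_B$ preserves the second; these are the colours. The cells are $c(s,g)=\{e(s,g;i):i\in\mathbb Z_K\}$. They partition $\Omega$ and satisfy (C1).

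**Step 1: describing the relations.** Let $\mathcal A_i$ be the complete directed graph on $\mathbb Z_K$ in which the arrow $i+s\to m+s$ has weight $\gamma_{s,\{i,m\}}+\eta_{i,m+s}$. Let $\mathcal B_j$ be the one in which the arrow $m\to i$ has weight $\gamma_{j-m,\{i,m\}}+\eta_{ij}$. We use two facts.

(a) An arrow with head $u$ carries $\eta_{iu}$ in $\mathcal A_i$, and $\eta_{uj}$ in $\mathcal B_j$.

(b) The symbol $\gamma_{s,\{i,m\}}$ occurs on exactly one arrow in each of $\mathcal A_i,\mathcal A_m,\mathcal B_{i+s},\mathcal B_{m+s}$, and nowhere else.

If $(i,j,g)\sim_A(i,j',g')$, then a chain of the relations (4.3) is a walk in $\mathcal A_i$ from $j$ to $j'$, with directions ignored. Let $J$ be the set of arrows used an odd number of times. Its total weight is $g+g'$. The vertices of odd degree in $J$ are $j$ and $j'$ if $j\ne j'$, and there are none if $j=j'$. The same description holds for $\sim_B$ and $\mathcal B_j$.

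**Step 2: distinct elements have distinct pairs of labels.** Suppose that $(i,j,g)$ and $(i,j,g')$ have the same two labels. Then $g+g'$ is the weight of a set $J$ in $\mathcal A_i$ with all degrees even. It is also the weight of a set in $\mathcal B_j$. By (b), every arrow of $J$ is incident with $j$.

Let $u\ne j$. The only arrow of $J$ that can have head $u$ is $j\to u$. It would contribute $\eta_{iu}$, which does not occur in $\mathcal B_j$, so it is absent. As $u$ has even degree, $u\to j$ is absent too. Hence $J=\emptyset$ and $g=g'$. We may therefore identify $\Omega$ with a subset $\mathcal E$ of $\mathcal X\times\mathcal Y$, and (C2) holds.

**Step 3: condition (C3).** Suppose that $c(s,g)$ and $c(s',g')$ share Alice's labels of colours $i\ne m$. Then $g+g'$ is the weight of a set $J$ in $\mathcal A_i$, coming from a walk between $i+s$ and $i+s'$. It is also the weight of a set in $\mathcal A_m$.

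By (b), every arrow of $J$ has the form $i+r\to m+r$. These arrows have distinct heads, so by (a) they contribute distinct symbols $\eta_{iu}$. None of these occurs in $\mathcal A_m$. Hence $J=\emptyset$, which gives $g=g'$ and $s=s'$.

For Bob's labels of colours $j\ne l$, the arrows of $\mathcal B_j$ allowed by (b) have the form $j-r\to l-r$. They also have distinct heads, and the same argument applies.

**Step 4: condition (C4).** Let $\mathcal C'$ consist of the sets

$$c'(t,h)=\{(i,\;t-i,\;h+\eta_{i,t-i}):i\in\mathbb Z_K\},\qquad t\in\mathbb Z_K,\ h\in\Gamma.$$

They partition $\Omega$. By (4.3), crossing sends the pair $(e(s,g;i),e(s,g;m))$ to $(e'(s,g;i,m),e'(s,g;m,i))$. These are the elements with first coordinates $i$ and $m$ of $c'(t,h)$, where $t=i+m+s$ and $h=g+\gamma_{s,\{i,m\}}$. The map $(s,g,i,m)\mapsto(t,h,i,m)$ is a bijection, so (C4) holds. ∎

## 5. Exact Entanglement Cost Under LOCC

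We bound the entanglement by the classical mutual information of local measurements. This idea goes back to the intrinsic information and the information of formation [27], and to the superadditivity argument of Yang et al. [9]. For our states the bound is attained.

**Lemma 5.1.** *Let $C$ be a random cell with any distribution, and let $(X,Y)$ be a uniformly chosen element of $C$. Then $I(X:Y)\ge\log K$.*

*Proof.* Let $x_i(C)$ be Alice's label of colour $i$ in the cell $C$. By (C1), the colour of $X$ is uniform and independent of $C$. Hence

$$H(X)=\log K+\frac1K\sum_iH(x_i(C)).$$

By (C3), any two of these labels determine $C$, so $H(x_i(C))+H(x_m(C))\ge H(C)$ for $i\ne m$. Averaging over all such pairs gives $H(X)\ge\log K+\frac12H(C)$. The same holds for $H(Y)$.

By (C2), $H(X,Y)=\log K+H(C)$. Therefore $I(X:Y)=H(X)+H(Y)-H(X,Y)\ge\log K$. ∎

**Theorem 5.1.** *Let $\omega$ be a state of $AA':BB'$ whose marginal on $AB$ is supported on $V$. Then*

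$$E_F(\omega)\ge\log K+E_F(\omega_{A'B'}). \tag{5.1}$$

*Consequently,*

$$E_C(\rho_K)=E_F(\rho_K)=\log K,$$

*and $E_C(\rho_K\otimes\omega')=\log K+E_C(\omega')$ for every state $\omega'$.*

*Proof.* Every vector in a decomposition of $\omega$ has the form

$$|\Psi\rangle=\sum_c\sqrt{w_c}\,|\psi_c\rangle_{AB}|\phi_c\rangle_{A'B'},$$

with unit vectors $\phi_c$. Measure $A$ and $B$ in their bases. By (C2), the outcomes $(X,Y)$ are distributed as in Lemma 5.1, with $\Pr[C=c]=w_c$. An outcome in the cell $c$ leaves $A'B'$ in the state $\phi_c$.

Let $\Psi_x$ be the pure state after Alice's measurement alone, occurring with probability $p_x$. The states of $BB'$ form an ensemble whose average is Bob's original marginal. Its Holevo quantity is thus $E(\Psi)-\sum_xp_xE(\Psi_x)$, and Holevo's bound gives

$$E(\Psi)\ge I(X:Y)+\sum_xp_xE(\Psi_x).$$

Result 2.5, applied to Bob's measurement, gives $\sum_xp_xE(\Psi_x)\ge\sum_cw_cE(\phi_c)$. Since $\Psi_{A'B'}=\sum_cw_c|\phi_c\rangle\langle\phi_c|$, Lemma 5.1 yields

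$$E(\Psi)\ge\log K+E_F(\Psi_{A'B'}).$$

Averaging over an optimal decomposition of $\omega$ and using the convexity of $E_F$ proves (5.1).

The decomposition (4.1) shows that $E_F(\rho_K)\le\log K$, and $E_F$ is subadditive. Applying (5.1) $n$ times, we obtain

$$E_F(\rho_K^{\otimes n}\otimes\omega'^{\otimes n})=n\log K+E_F(\omega'^{\otimes n}).$$

The remaining claims follow from Result 2.2. ∎

**Corollary 5.1.** *The checkerboard state is a BES whose entanglement cost is exactly one ebit.*

Thus no collective protocol does better than spending one Bell pair on each copy, although none of these pairs can be recovered by LOCC.

## 6. Exact Rates Under Non-entangling Operations

Put

$$q=\frac{2K-1}{K^2},\qquad\lambda=K-1+\frac1K.$$

The next two lemmas give a witness and a separable state that match each other.

**Lemma 6.1.** *The operator $W=\frac1KI+O$ is a realignment witness, and*

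$$W\rho_K=\lambda\rho_K,\qquad\|W\|_\infty=\lambda,\qquad KP\le W+\Big(1-\frac1K\Big)I. \tag{6.1}$$

*Proof.* Take the colours as blocks. The term $\frac1KI$ has a $K\times K$ coefficient matrix with all entries $1/K$, whose norm is 1. By (C1), $O$ involves only matrix units between different blocks, and its coefficient matrix is the partial permutation $R(O)$. The full coefficient matrix is the direct sum of these two, so it has norm 1.

By (4.2), $O$ equals $K-1$ on $V$, and its other eigenvalues are $-1$ or $0$. This gives the first two claims. The third follows from $Q\le I$. ∎

**Lemma 6.2.** *The state $\sigma_0=(Q+O/K)/N$ is separable, and*

$$\rho_K\le\frac{\sigma_0}q,\qquad\rho_K=\sigma_0+\frac{K-1}{KN}\,O. \tag{6.2}$$

*Proof.* For a cell $\{(x_i,y_i)\}$, consider the product vector $K^{-1}\big(\sum_ie^{\mathrm i\theta_i}|x_i\rangle\big)\otimes\big(\sum_ie^{-\mathrm i\theta_i}|y_i\rangle\big)$. Averaging its projector over independent uniform phases gives the separable state

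$$\frac1{K^2}\Big(\sum_{i,m}|x_iy_i\rangle\langle x_my_m|+\sum_{i\ne m}|x_iy_m\rangle\langle x_iy_m|\Big). \tag{6.3}$$

By (C4), the crossed elements $(x_i,y_m)$ of all cells cover $\mathcal E$ exactly $K-1$ times. So the average of (6.3) over the $N/K$ cells is $[Q+O+(K-1)Q]/(KN)=\sigma_0$.

The space $V$ is an eigenspace of $\sigma_0$ with eigenvalue $(2K-1)/(KN)$, and $\rho_K=KP/N$. This gives the inequality in (6.2). The identity follows from (4.2). ∎

The channels in the next proof are the standard ones of [28]. The lower bound on the cost uses the tempering argument of [17, 11].

**Theorem 6.1.** *For every $K$-pattern,*

$$E_D^{NE}(\rho_K)=E_R^\infty(\rho_K)=E_R(\rho_K)=\log\frac1q,\qquad E_C^{NE}(\rho_K)=\log\lambda.$$

*Proof.* **Relative entropy.** By (6.2), $E_R(\rho_K)\le\log(1/q)$. Apply Theorem 3.1 to the witness $W$. By (6.1), $Z>0$ for $t<K/(2K-1)$. As $t$ increases to this value, the eigenvalue $1-t+t\lambda$ of $Z$ on $V$ tends to $1/q$. So $E_R^\infty(\rho_K)\ge\log(1/q)$, and equality follows from $E_R^\infty\le E_R$.

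**Distillation.** By (6.1), $0\le P\le\frac1KW+\frac{K-1}{K^2}I$, and the two coefficients add up to $q$. Taking tensor powers and using Lemma 3.1, we get $\mathrm{Tr}[P^{\otimes n}\sigma]\le q^n$ for every separable $\sigma$. For $M=\lfloor q^{-n}\rfloor\ge2$, Result 2.4 shows that the channel

$$\omega\mapsto\mathrm{Tr}[P^{\otimes n}\omega]\,\Phi_M+\mathrm{Tr}[(I-P^{\otimes n})\omega]\,\tau_0$$

is non-entangling. It maps $\rho_K^{\otimes n}$ to $\Phi_M$.

Conversely, let a non-entangling channel $\Lambda$ produce $\Phi_M$ from $\rho_K^{\otimes n}$ with error $\varepsilon$. By (6.2) and Result 2.4,

$$1-\varepsilon\le q^{-n}\,\mathrm{Tr}[\Phi_M\Lambda(\sigma_0^{\otimes n})]\le q^{-n}/M.$$

Hence $E_D^{NE}(\rho_K)=\log(1/q)$.

**Lower bound on the cost.** Let a non-entangling channel $\Lambda$ produce $\rho_K^{\otimes n}$ from $\Phi_M$ with error $\varepsilon$. Since $\Phi_M=M\tau_{1/M}-(M-1)\tau_0$, Lemma 3.1 gives

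$$\mathrm{Tr}[W^{\otimes n}\Lambda(\Phi_M)]\le2M-1.$$

By (6.1), the left side is at least $(1-2\varepsilon)\lambda^n$. Hence $E_C^{NE}(\rho_K)\ge\log\lambda$.

**Upper bound on the cost.** The operator $O$ is a sum of $N(K-1)$ products of matrix units. So (6.2) writes $\rho_K$ as a non-negative combination of operators $\xi\otimes\zeta$ with $\|\xi\|_1=\|\zeta\|_1=1$. The total weight is $1+(K-1)^2/K=\lambda$. Therefore $\rho_K^{\otimes n}$ has such a decomposition of total weight $\lambda^n$.

Write $\xi=\xi_1+\mathrm i\xi_2$ and $\zeta=\zeta_1+\mathrm i\zeta_2$, with Hermitian parts of trace norm at most 1. The Hermitian part of $\xi\otimes\zeta$ is $\xi_1\otimes\zeta_1-\xi_2\otimes\zeta_2$. Splitting every factor into its positive and negative parts, we obtain

$$\rho_K^{\otimes n}=(1+s)\sigma_+-s\sigma_-,\qquad1+2s\le2\lambda^n,$$

with $s\ge0$ and separable states $\sigma_\pm$. Let $M=\lceil1+s\rceil\le\lambda^n+2$, and define

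$$\Lambda(\omega)=f\rho_K^{\otimes n}+(1-f)\sigma_-,\qquad f=\mathrm{Tr}[\Phi_M\omega].$$

For separable $\omega$ we have $f(1+s)\le1$, so $\Lambda(\omega)=f(1+s)\sigma_++(1-f(1+s))\sigma_-$ is separable. As $\Lambda(\Phi_M)=\rho_K^{\otimes n}$, we conclude that $E_C^{NE}(\rho_K)\le\log\lambda$. ∎

**Corollary 6.1.** *The relations (1.1) hold for every $K\ge2$. In particular,*

$$E_C^{NE}(\rho_K)-E_D^{NE}(\rho_K)=\log\Big[1+\Big(1-\frac1K\Big)^3\Big]>0.$$

*Proof.* Combine Lemma 4.1 with Theorems 4.1, 5.1 and 6.1, and note that $\lambda q=1+(K-1)^3/K^3$. PPT states have $E_D=0$ [4]. ∎

## 7. Illustrations

**Example 7.1 (comparison on the checkerboard state).** The adjacency matrix of the $4\times4$ torus has non-zero eigenvalues $\pm4$, once each, and $\pm2$, four times each. So $32R(\rho_2)$ has the singular value 4 once, 2 four times and 1 thirty-two times. Hence

$$k=37,\qquad T_1=\frac1{16},\qquad\|R(\rho_2)\|_1=\frac{11}8,\qquad R_1=\frac{1332\cdot2^{12/37}}{1024}-\frac{15}{16}\approx0.69.$$

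The state is therefore detected by the $R$-moment criterion. Table 7.1 compares the estimates of its entanglement.

| Method | Value in ebits |
|---|---|
| Piani's bound in the form given in Section 3.2 | $\ge0.0027$ |
| Corollary 3.1 | $\ge0.0054$ |
| Chen et al. [6], for the single-copy $E_F$ | $\ge0.05$ |
| Theorem 3.1 with the witness of Lemma 6.1 | $\ge\log\frac43\approx0.415$ |
| Theorem 6.1, through $E_C\ge E_C^{NE}$ | $\ge\log\frac32\approx0.585$ |
| Theorem 5.1 | $=1$ |

*Table 7.1: Estimates of the entanglement cost of the checkerboard state.*

**Example 7.2 (irreversibility in $4\otimes4$).** Give Alice the four even vertices of a cube and Bob the four odd ones. On each face normal to the axis $a\in\mathbb Z_3$, let the cell consist of the two edges parallel to the axis $a+1$. Conditions (C2)–(C4) hold with $K=2$, but (C1) fails.

Lemmas 4.1 and 6.2 use only that the labels within a cell are distinct, so they remain true. In place of Lemma 6.1, take $W=2P-\frac12I$ with blocks of size one. Then $R(W)$ is the direct sum of a permutation matrix and a $4\times4$ matrix with one entry $-\frac12$ in each row and column and all other entries $\frac12$. The latter is orthogonal, so $W$ is a realignment witness, and (6.1) holds. The proof of Theorem 6.1 gives

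$$E_D^{NE}=\log\tfrac43,\qquad E_C^{NE}=\log\tfrac32.$$

PPT states of rank six with realignment norm $3/2$ are known in this dimension [29], and we do not claim that the state itself is new.

**Example 7.3 (the Horodecki family).** Consider the BES of [30], also studied in Chapter 5 of [1]:

$$\rho_\alpha=\frac27\Phi_3+\frac\alpha7\sigma_++\frac{5-\alpha}7\sigma_-,\qquad\sigma_\pm=\frac13\sum_{i\in\mathbb Z_3}|i,i\pm1\rangle\langle i,i\pm1|,\qquad3<\alpha\le4.$$

Let $W=\sum_{i\ne j}|ii\rangle\langle jj|+3\sigma_+$, for which $R(W)$ is a permutation matrix. It equals $2$, $1$ and $0$ on the supports of $\Phi_3$, $\sigma_+$ and $\sigma_-$, and $-1$ elsewhere. Theorem 3.1 with $t=(\alpha-3)/(7-\alpha)\le1/3$ gives the lower bound in

$$E_R^\infty(\rho_\alpha)=\frac27\log\frac4{7-\alpha}+\frac{5-\alpha}7\log\frac{2(5-\alpha)}{7-\alpha}.$$

For the upper bound, the right side equals $D(\rho_\alpha\|\sigma)$ with $\sigma=\frac{7-\alpha}{14}(\Phi_3+\sigma_-)+\frac\alpha7\sigma_+$. This state is separable, because $\frac13(\Phi_3+\sigma_++\sigma_-)$ has the form (6.3) and $\frac\alpha7\ge\frac{7-\alpha}{14}$.

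So Theorem 3.1 is tight on the whole bound entangled range. Here $Z$ has non-negative entries, and the additivity of $E_R$ could also be deduced from [31].

## 8. Conclusion

We have shown that realignment measures bound entanglement as well as detecting it. Any violation of the $R$-moment criterion gives an explicit lower bound on the entanglement cost. For every $K\ge2$ we have constructed a BES whose LOCC cost is exactly $\log K$, and a single realignment witness determines both of its rates under non-entangling operations.

Some questions remain open. The general bound (3.2) can be far from the true cost, as Table 7.1 shows. The dimension in Theorem 4.1 grows exponentially in $K^3$, whereas tensor powers of the checkerboard state reach cost $\log K$ in local dimension $K^3$ when $K$ is a power of two. Finally, for the $4\otimes4$ state of Example 7.2 we have shown only that $\log\frac32\le E_C\le1$.

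## Bibliography

[1] S. Aggarwal, *Characterization of Entanglement in Higher Dimensional Bipartite as well as Multipartite Quantum System and its Application*, Ph.D. thesis, arXiv:2501.07242.

[2] S. Aggarwal, S. Adhikari and A. S. Majumdar, Phys. Rev. A **109**, 012404 (2024).

[3] S. Aggarwal and S. Adhikari, Quantum Inf. Process. **20**, 83 (2021).

[4] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **80**, 5239 (1998).

[5] K. Chen and L.-A. Wu, Quantum Inf. Comput. **3**, 193 (2003); O. Rudolph, Quantum Inf. Process. **4**, 219 (2005).

[6] K. Chen, S. Albeverio and S.-M. Fei, Phys. Rev. Lett. **95**, 040504 and 210501 (2005).

[7] G. Sentís, C. Eltschka and J. Siewert, arXiv:1609.01698.

[8] G. Vidal and J. I. Cirac, Phys. Rev. Lett. **86**, 5803 (2001).

[9] D. Yang, M. Horodecki, R. Horodecki and B. Synak-Radtke, Phys. Rev. Lett. **95**, 190501 (2005).

[10] M. Piani, Phys. Rev. Lett. **103**, 160504 (2009).

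[11] B. Regula and L. Lami, *Functional analytic insights into irreversibility of quantum resources*, arXiv:2211.15678.

[12] G. Vidal, W. Dür and J. I. Cirac, Phys. Rev. Lett. **89**, 027901 (2002).

[13] K. Fang, *Entanglement cost of quantum depolarization*, arXiv:2610.00187.

[14] S. Sen and L. Lami, *Entanglement of flower states*, arXiv:2608.02587.

[15] Y. Gao and G. Adesso, *Entanglement cost and classical capacity of multimode Gaussian states and channels*, arXiv:2611.22915.

[16] G. Adesso and K. Fang, *Entanglement cost of all qubit-qudit states*, arXiv:2612.26557.

[17] L. Lami and B. Regula, Nat. Phys. **19**, 184 (2023).

[18] T. V. Kondra, R. Brinster, H. Kampermann, D. Bruß and N. Wyderka, *Very strong irreversibility of quantum entanglement*, arXiv:2607.27195.

[19] P. M. Hayden, M. Horodecki and B. M. Terhal, J. Phys. A **34**, 6891 (2001).

[20] V. Vedral and M. B. Plenio, Phys. Rev. A **57**, 1619 (1998).

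[21] D. Petz, Commun. Math. Phys. **114**, 345 (1988).

[22] M. Horodecki and P. Horodecki, Phys. Rev. A **59**, 4206 (1999).

[23] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

[24] M. A. Jivulescu, C. Lancien and I. Nechita, Ann. Henri Poincaré **23**, 3791 (2022).

[25] W. Matthews, S. Wehner and A. Winter, Commun. Math. Phys. **291**, 813 (2009).

[26] J. Lockhart, O. Gühne and S. Severini, arXiv:1705.09261; R. Krebs and M. Gachechiladze, arXiv:2402.12966.

[27] N. Gisin and S. Wolf, Proc. CRYPTO 2000; R. Renner and S. Wolf, Proc. EUROCRYPT 2003.

[28] F. G. S. L. Brandão and M. B. Plenio, Commun. Math. Phys. **295**, 829 (2010); F. G. S. L. Brandão and N. Datta, IEEE Trans. Inf. Theory **57**, 1754 (2011).

[29] F. Benatti, R. Floreanini and M. Piani, Open Syst. Inf. Dyn. **11**, 325 (2004); A. Tavakoli, C. Roch i Carceller, L. Tendick and T. Vértesi, arXiv:2504.06395.

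[30] P. Horodecki, M. Horodecki and R. Horodecki, Phys. Rev. Lett. **82**, 1056 (1999).

[31] R. Rubboli and M. Tomamichel, *New additivity properties of the relative entropy of entanglement and its generalizations*, arXiv:2211.12804.
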